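\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\allowdisplaybreaks

\begin{document}
\title[A short proof of equiconvergence]{A short proof of equiconvergence for perturbed Jacobi polynomial expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gigante and Jotsaroop that the expansion of an integrable function in eigenfunctions of a perturbed Jacobi operator is equiconvergent with its cosine expansion. The proof uses no asymptotic formula for the eigenfunctions.
\end{abstract}
\maketitle

\section{Introduction}

By a classical theorem of A.~Haar \cite{Haar}, a regular Sturm--Liouville expansion of an integrable function converges at the same points as its cosine expansion. G.~Szeg\H{o} \cite[Theorem 9.1.2]{Sz} proved an analogue for Jacobi polynomials, and many later developments are described in A.~M.~Minkin's survey \cite{Minkin}. G.~Gigante and K.~Jotsaroop \cite{GJ} treated the perturbed Jacobi operator
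\begin{equation}\label{ell}
\ell u=-u''+qu,\qquad
q(t)=\Big(\alpha^2-\frac14\Big)\cot^2t+\Big(\beta^2-\frac14\Big)\tan^2t-\chi(t),
\end{equation}
on $I=(0,\pi/2)$, where $\alpha,\beta>-1/2$ and $\chi$ is of class $\mathcal C^2$. They obtained equiconvergence for every $f\in L^1(I)$, uniformly away from the endpoints, and for a wide class of summability methods \cite[Theorems 22--24]{GJ}.

The difficulty lies in one estimate. Let $u_n$ be the normalized eigenfunctions, let $e_0=\sqrt{2/\pi}$ and $e_n(x)=(2/\sqrt\pi)\cos(2nx)$ for $n\ge1$, and set
\[
E_N(x,y)=\sum_{n=0}^N\big(u_n(x)u_n(y)-e_n(x)e_n(y)\big),\qquad d(x)=\min(x,\pi/2-x).
\]
One has to show that
\begin{equation}\label{key}
|E_N(x,y)|\le \frac{C}{d(x)}\qquad\text{for all }x,y\in I,\ N\ge0.
\end{equation}
The proof in \cite{GJ} builds on work of J.~E.~Gilbert \cite{G}. It starts from Bessel approximations at both endpoints and derives second order expansions of the normalizing constants, the eigenvalues, the eigenfunctions and their differences $u_n-u_{n+1}$. It then sums the resulting trigonometric series.

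Here we use instead a cutoff function $\varphi$ centered at $x$. Integration by parts shows that the matrix with entries $\int\varphi u_ne_m$ is concentrated near its diagonal. Up to a harmless term, $E_N(x,y)$ involves only the entries for which $n$ and $m$ lie on opposite sides of $N$, and these can be summed in absolute value. All we need to know in advance is that the $u_n$ are uniformly bounded and that the eigenvalues are $4n^2+O(n)$. Both facts are inherited from the Jacobi polynomials in a few lines.

The ingredients have a history. Commuting partial sums with a smooth multiplier is the idea of A.~Rajchman's theory of formal multiplication \cite[Chapter IX]{Z}. Minkin developed it into a commutator approach to equiconvergence \cite[Chapter 1, \S7.2]{Minkin}, which is the closest precedent for our method. As noted in \cite{GJ}, his theorem for singular operators covers functions that are square integrable or compactly supported. The use of bounds on eigenfunctions in place of asymptotics is characteristic of V.~A.~Il'in's work; see \cite{Ilin} for integrable potentials. The off-diagonal decay of a smooth multiplier in an eigenbasis is also a familiar principle; see for instance \cite[Lemma 4.1]{D}. None of these results is used below. We rely only on textbook spectral theory and on the facts about Jacobi polynomials stated in \S\ref{normal}.

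The paper has three parts. In \S\ref{abstract} we prove \eqref{key} and equiconvergence under three hypotheses on the basis. In \S\ref{normal} we verify them for $\ell$, which gives the main result, Theorem \ref{main}. In \S\ref{general} we pass to the weighted form of the operator. The asymptotic expansions of \cite{GJ} are neither needed nor recovered. An appendix, not used elsewhere, gives a short proof of the axiomatic version \cite[Theorem 1]{GJ} as well.

\section{An abstract equiconvergence theorem}\label{abstract}

Write $\langle f,g\rangle=\int_If\bar g$. Let $\{u_n\}_{n\ge0}\subset\mathcal C^2(I)$ be a real orthonormal basis of $L^2(I)$ such that $-u_n''+qu_n=\mu_nu_n$ for some $q\in\mathcal C^2(I)$. In this section $q$ need not have the form \eqref{ell}. We assume that, for all $n\ge0$ and $t\in I$,
\begin{description}
\item[(H1)] $|u_n(t)|\le C$;
\item[(H2)] $|\mu_n-4n^2|\le C(n+1)$;
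\item[(H3)] $|q^{(j)}(t)|\le C\,d(t)^{-2-j}$ for $j=0,1,2$.
\end{description}
Constants, written $C$ or implied by $O$, never depend on the indices or on the points $x,y,t$.

A summability method is an array $\{r_{n,N}\}$ such that
\begin{description}
\item[(S1)] $\sup_{n,N}|r_{n,N}|<\infty$;
\item[(S2)] $\sup_N\sum_n|r_{n,N}-r_{n+1,N}|<\infty$.
\end{description}
The corresponding means are
\[
T_Nf=\sum_{n=0}^\infty r_{n,N}\langle f,u_n\rangle u_n,\qquad
D_Nf=\sum_{n=0}^\infty r_{n,N}\langle f,e_n\rangle e_n.
\]
When these series are infinite they may diverge, so we form $T_Nf-D_Nf$ by subtracting term by term. The proof below shows that the resulting series converges at every point of $I$, for every $f\in L^1(I)$.

\begin{theorem}\label{equi}
Assume (H1)--(H3), (S1) and (S2). Let $\Gamma\subset I$ have positive distance from $0$ and $\pi/2$; in particular, $\Gamma$ may be a single point. Suppose that one of the following holds:
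\begin{enumerate}
\item[(a)] $T_Ng-D_Ng\to0$ uniformly on $\Gamma$ for each $g$ in a dense subspace of $L^1(I)$;
\item[(b)] there is a number $R$ such that $\lim_{N\to\infty}r_{n,N}=R$ for every $n$.
\end{enumerate}
Then $T_Nf-D_Nf\to0$ uniformly on $\Gamma$ for every $f\in L^1(I)$.
\end{theorem}

\subsection{A preliminary estimate}

Choose once and for all a real function $\Phi\in\mathcal C_c^\infty((-1/2,1/2))$ with $\Phi(0)=1$. Given $x\in I$, put
\[
\delta=d(x)<1,\qquad \varphi(t)=\Phi\Big(\frac{t-x}{\delta}\Big),\qquad c_{nm}=\int_I\varphi\,u_ne_m.
\]

\begin{lemma}\label{decay}
For all integers $n,k\ge0$,
\[
\sum_{m:\,|m-n|\ge k}|c_{nm}|\le C(1+\delta k)^{-3/2}.
\]
\end{lemma}

\begin{proof}
Fix $n$ and write $u=u_n$, $\omega=n+1/\delta$ and $P=d^2/dt^2+4n^2$. Then
\[
Pe_m=4(n^2-m^2)e_m,\qquad Pu=Qu,\quad\text{where } Q=q+4n^2-\mu_n.
\]
In particular $u\in\mathcal C^4(I)$. On the interval $|t-x|\le\delta/2$ we have
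\begin{equation}\label{sizes}
|Q^{(j)}|\le C\omega\delta^{-1-j},\qquad |u^{(j)}|\le C\omega^j,\qquad j=0,1,2.
\end{equation}
Indeed, the bounds on $Q$ follow from (H2) and (H3), and those on $u$ and $u''=(Q-4n^2)u$ then follow from (H1). The mean value theorem on a subinterval of length $1/\omega$ gives $|u'|\le2\omega\sup|u|+\omega^{-1}\sup|u''|\le C\omega$.

Set $a=\varphi''+Q\varphi$ and $b=2\varphi'$. Then $P(\varphi u)=au+bu'$ and
\[
P^2(\varphi u)=a''u+2a'u'+aQu+b''u'+2b'u''+b(Qu)'.
\]
We have $|a^{(j)}|\le C\omega\delta^{-1-j}$ and $|b^{(j)}|\le C\delta^{-1-j}$ for $j\le2$. By \eqref{sizes} and $1/\delta\le\omega$, each of the six terms is therefore $O(\omega^2\delta^{-2})$. Since $\varphi u$ has compact support in $I$, integration by parts gives $\langle P^2(\varphi u),e_m\rangle=16(n^2-m^2)^2c_{nm}$. The support has length at most $\delta$, so Bessel's inequality for $\varphi u$ and $P^2(\varphi u)$ yields
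\[
\sum_mc_{nm}^2\le C\delta,\qquad \sum_m(m^2-n^2)^4c_{nm}^2\le C\omega^4\delta^{-3}.
\]
If $\delta|m-n|\ge1$, then $m+n\ge\max(n,1/\delta)\ge\omega/2$. Hence $\delta|m-n|\le1+2\delta|m^2-n^2|/\omega$ for every $m$, and
\[
\sum_m(1+\delta|m-n|)^4c_{nm}^2\le C\delta.
\]
The lemma follows by the Cauchy--Schwarz inequality, because
$\sum_{j\ge k}(1+\delta j)^{-4}\le2\delta^{-1}(1+\delta k)^{-3}$.
\end{proof}

\subsection{The pointwise estimate on the kernels}

\begin{theorem}\label{kernel}
Hypotheses (H1)--(H3) imply \eqref{key}.
\end{theorem}

\begin{proof}
By Lemma \ref{decay}, $|c_{nm}|\le C(1+\delta|m-n|)^{-3/2}$. Thus the orthogonal expansions
\[
\varphi u_n=\sum_mc_{nm}e_m,\qquad \varphi e_m=\sum_nc_{nm}u_n
\]
converge uniformly, and hold at every point of $I$. Evaluate the first at $x$, where $\varphi(x)=1$, and the second at $y$. With $K_N(x,y)=\sum_{m\le N}e_m(x)e_m(y)$, we get
\begin{align*}
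\sum_{n\le N}u_n(x)u_n(y)&=\sum_{n\le N}\sum_{m\ge0}c_{nm}e_m(x)u_n(y),\\
\varphi(y)K_N(x,y)&=\sum_{n\ge0}\sum_{m\le N}c_{nm}e_m(x)u_n(y).
\end{align*}
On subtracting, the terms with $n,m\le N$ cancel. By (H1) and Lemma \ref{decay}, applied with $k=N+1-n$ if $n\le N$ and with $k=n-N$ if $n>N$,
\begin{align*}
\big|E_N(x,y)+(1-\varphi(y))K_N(x,y)\big|
&\le C\sum_{n\le N<m}|c_{nm}|+C\sum_{m\le N<n}|c_{nm}|\\
&\le C\sum_{k\ge1}(1+\delta k)^{-3/2}\le\frac C\delta.
\end{align*}
Finally,
\[
K_N(x,y)=\frac{\sin((2N+1)(x-y))}{\pi\sin(x-y)}+\frac{\sin((2N+1)(x+y))}{\pi\sin(x+y)},
\]
and $\sin(x+y)\ge|\sin(x-y)|\ge2|x-y|/\pi$, so $|x-y|\,|K_N(x,y)|\le1$. Since $|1-\varphi(y)|\le C|x-y|/\delta$, the term $(1-\varphi(y))K_N(x,y)$ is also $O(1/\delta)$.
\end{proof}

\subsection{Proof of Theorem \ref{equi}}\label{density}

Put $E_jf(x)=\int_IE_j(x,y)f(y)\,dy$. Summation by parts shows that the $M$th partial sum of $T_Nf(x)-D_Nf(x)$ equals
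\begin{equation}\label{abel}
r_{M,N}E_Mf(x)+\sum_{j<M}(r_{j,N}-r_{j+1,N})E_jf(x).
\end{equation}
Let $\rho_Nf(x)$ be the upper limit of its modulus as $M\to\infty$. By \eqref{key}, (S1) and (S2),
\[
\rho_Nf(x)\le\rho_Ng(x)+C\|f-g\|_1/d(x)\qquad\text{for } f,g\in L^1(I).
\]
Hence (a) implies that $\rho_Nf\to0$ uniformly on $\Gamma$ for every $f\in L^1(I)$.

Next, (b) implies (a). If $g\in\mathcal C_c^\infty(I)$, then $\mu_n\langle g,u_n\rangle=\langle-g''+qg,u_n\rangle$ is bounded, so $\sum_n|\langle g,u_n\rangle|<\infty$ by (H2). By (H1), (S1) and dominated convergence, $T_Ng\to Rg$ uniformly on $I$. The same argument gives $D_Ng\to Rg$ uniformly.

In particular, taking $r_{n,N}=1$ for $n\le N$ and $0$ otherwise, we find that $E_Nf(x)\to0$ for all $x\in I$ and $f\in L^1(I)$. Therefore \eqref{abel} converges as $M\to\infty$ for every array satisfying (S1) and (S2), and $\rho_Nf=|T_Nf-D_Nf|$. \qed

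\section{Perturbed Jacobi operator in normal form}\label{normal}

Let $\ell$ be given by \eqref{ell}, with $\alpha,\beta>-1/2$ and $\chi\in\mathcal C^2([0,\pi/2])$ real. In \cite{GJ} the function $\chi$ is also even about both endpoints; we do not need this.

We first recall the self-adjoint realization used there. Near $0$ the function $h=q-(\alpha^2-1/4)t^{-2}$ is bounded. For real $\mu$, the equation $\ell V=\mu V$ therefore has a real solution $V=t^{\alpha+1/2}w$ with $w=1+O(t)$, obtained near $0$ by iterating
\[
w(t)=1+\int_0^ts^{-2\alpha-1}\int_0^sr^{2\alpha+1}(h(r)-\mu)w(r)\,dr\,ds.
\]
Fix any real solution $V$ with this behavior, and an analogous solution $W$ at $\pi/2$, with $\beta$ in place of $\alpha$. Write $[y,z]=yz'-y'z$. The operator $\tilde\ell$ acts as $\ell$ on the functions $y$ such that $y,y'$ are locally absolutely continuous, $y,\ell y\in L^2(I)$, and
\[
[y,V](0+)=0\ \text{ if }\alpha<1,\qquad [y,W](\pi/2-)=0\ \text{ if }\beta<1.
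\]
A bounded term does not affect Weyl's endpoint classification. By comparison with Euler's equation, $0$ is thus in the limit circle case exactly when $\alpha<1$, and $\pi/2$ exactly when $\beta<1$. Imposing one such Wronskian condition at each limit circle endpoint, and none at a limit point endpoint, gives a self-adjoint operator \cite[\S9.2]{T}. So $\tilde\ell$ is self-adjoint.

\subsection{Bounds for the eigenvalues and the eigenfunctions}

Let $p_m$ be the function
\[
(\sin t)^{\alpha+1/2}(\cos t)^{\beta+1/2}P_m^{(\alpha,\beta)}(\cos2t)
\]
normalized in $L^2(I)$. We use two classical facts. First, $\{p_m\}_{m\ge0}$ is an orthonormal basis, and by \cite[(4.24.2)]{Sz},
\[
(\ell+\chi)p_m=\lambda_mp_m,\qquad \lambda_m=(2m+\alpha+\beta+1)^2-\alpha^2-\beta^2+\tfrac12.
\]
Second, $\sup_m\|p_m\|_\infty<\infty$ when $\alpha,\beta\ge-1/2$; see \cite[Theorem 7.32.2]{Sz}, or \cite{NEM} for an explicit constant.

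\begin{lemma}\label{fits}
The operator $\tilde\ell$ has a real orthonormal basis of eigenfunctions $u_n$, with eigenvalues $\mu_0\le\mu_1\le\cdots$, and (H1)--(H3) hold.
\end{lemma}

\begin{proof}
Hypothesis (H3) is clear from \eqref{ell}.

We check that each fixed $p_m$ satisfies the boundary conditions. The Wronskian $[p_m,V]=-V^2(p_m/V)'$ has a limit at $0$, because its derivative $(\lambda_m-\chi-\mu)p_mV$ is bounded there. Since $p_m/V=\mathrm{const}+O(t)$, the mean value theorem shows that $(p_m/V)'$ is bounded along some sequence tending to $0$. As $V(0+)=0$, the limit is zero. The same holds at $\pi/2$.

Thus the self-adjoint operator $\tilde\ell+\chi$ has the eigenbasis $\{p_m\}$, and has compact resolvent. Its bounded perturbation $\tilde\ell$ then has compact resolvent too. Hence it has an orthonormal eigenbasis, which can be taken real. The min-max principle gives $|\mu_n-\lambda_n|\le\|\chi\|_\infty$, which proves (H2).

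By self-adjointness, $(\lambda_m-\mu_n)\langle u_n,p_m\rangle=\langle\chi u_n,p_m\rangle$. Bessel's inequality gives
\[
\sum_m\big(1+(\lambda_m-\mu_n)^2\big)\langle u_n,p_m\rangle^2\le1+\|\chi\|_\infty^2.
\]
Since $\lambda_{m+1}-\lambda_m>1$, we also have $\sum_m(1+(\lambda_m-\mu_n)^2)^{-1}\le C$. By the Cauchy--Schwarz inequality, $\sum_m|\langle u_n,p_m\rangle|\le C$. The $p_m$ are uniformly bounded, so (H1) follows.
\end{proof}

\subsection{Equiconvergence}

Lemma \ref{fits} and Theorems \ref{equi} and \ref{kernel} now give the main result, which contains \cite[Theorems 22 and 23]{GJ}.

\begin{theorem}\label{main}
The eigenfunctions of $\tilde\ell$ satisfy \eqref{key}. Let $\{r_{n,N}\}$ satisfy (S1) and (S2), and let $\Gamma\subset I$ have positive distance from $0$ and $\pi/2$. Assume either that $T_Ng-D_Ng\to0$ uniformly on $\Gamma$ for each $g\in\mathcal C_c^\infty(I)$, or that $\lim_{N\to\infty}r_{n,N}$ exists and is independent of $n$. Then for every $f\in L^1(I)$,
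\[
\lim_{N\to\infty}\ \sup_{x\in\Gamma}|T_Nf(x)-D_Nf(x)|=0.
\]
\end{theorem}

The pointwise statements are the case $\Gamma=\{x\}$. The second alternative covers partial sums and Ces\`aro means of every positive order.

\section{Perturbed Jacobi operator in general form}\label{general}

Let $B\in\mathcal C^4(\mathbb R)$ be positive and even about $0$ and $\pi/2$, and put
\[
A(t)=B(t)(\sin t)^{2\alpha+1}(\cos t)^{2\beta+1},\qquad Lv=A^{-1}(Av')'.
\]
The unitary map $v\mapsto A^{1/2}v$ from $L^2(I,A\,dt)$ to $L^2(I)$ carries $-L$ to $\ell$, with
\[
\chi=\Big(\big(\beta+\tfrac12\big)\tan t-\big(\alpha+\tfrac12\big)\cot t\Big)\frac{B'}{B}-\frac{(B^{1/2})''}{B^{1/2}}+2\alpha\beta+2\alpha+2\beta+\frac32.
\]
This function is in $\mathcal C^2([0,\pi/2])$, because $B'$ is of class $\mathcal C^3$ and vanishes at both endpoints. The functions $v_n=A^{-1/2}u_n$ form the corresponding orthonormal eigenbasis of $L$, and the associated means are
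\[
T_N^Af=\sum_{n=0}^\infty r_{n,N}\Big(\int_Ifv_nA\Big)v_n.
\]
We recover \cite[Theorem 24]{GJ}.

\begin{theorem}
Assume (S1), (S2), and that $\lim_{N\to\infty}r_{n,N}$ exists and is independent of $n$. If $f\in L^1(I,A^{1/2}dt)$, then
\[
T_N^Af-A^{-1/2}D_N(A^{1/2}f)\to0
\]
uniformly on every subset of $I$ with positive distance from $0$ and $\pi/2$.
\end{theorem}

\begin{proof}
Term by term, $T_N^Af=A^{-1/2}T_N(A^{1/2}f)$, and $A^{-1/2}$ is bounded on such a set. Apply Theorem \ref{main} to $A^{1/2}f$.
\end{proof}

\appendix
\section{Bases with prescribed asymptotics}

Theorem 1 of \cite{GJ} is case (a) of our Theorem \ref{equi} for a real orthonormal basis that need not solve a differential equation. Instead, with $\Delta u_n=u_n-u_{n+1}$, one assumes (P1) below for all $n$, and the other properties uniformly for $n\ge n_0$ and $0<t\le\pi/4$.
\begin{description}
\item[(P1)] $\|u_n\|_\infty\le C$.
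\item[(P2)] For $t\ge1/n$,
\[
u_n(t)=\frac2{\sqrt\pi}\cos((2n+\nu)t-\lambda)+\frac{Y(t)}{nt}\sin((2n+\nu)t-\lambda)+O((nt)^{-2}).
\]
\item[(P3)] For $t\ge1/n$,
\[
\Delta u_n(t)=\Big(tZ_1+\frac{Z_3}n\Big)\cos2nt+\Big(tZ_2+\frac{Z_4}n\Big)\sin2nt+O(n^{-2}t^{-1}).
\]
\item[(P4)] For $t\le1/n$, $|\Delta u_n(t)|\le C((nt)^\tau n^{-1}+n^{-2})$.
\item[(P5)] $u_n(\pi/2-t)=(-1)^nU_n(t)+O(n^{-2})$, where $\{U_n\}$ satisfies (P1)--(P4) with its own data.
\end{description}
Here $\nu$, $\lambda$ and $\tau>0$ are constants, and $Y,Z_1,\dots,Z_4$ are bounded functions of $t$. The first paragraph of \S\ref{density} uses nothing about the basis except \eqref{key}, and $\rho_Nf=|T_Nf-D_Nf|$ wherever the latter is defined. So that theorem follows from the next proposition. Its proof is a condensed form of the summation by parts in \cite{GJ,G}.

\begin{proposition}
Properties (P1)--(P5) imply \eqref{key}.
\end{proposition}

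\begin{proof}
We use the uniform boundedness of the partial sums of $\sum n^{-1}\sin2ns$. We also use Abel's inequality: inserting monotone weights $\gamma_n$ multiplies a bound for partial sums by at most $3\max|\gamma_n|$. In particular,
\begin{equation}\label{geom}
\Big|\sum\gamma_ne^{2ins}\Big|\le\frac{3\max|\gamma_n|}{|\sin s|}.
\end{equation}
Let $\delta=d(x)$. By (P1), the indices $n<\max(n_0,2/\delta)$ contribute $O(1/\delta)$ to $E_N$. All sums below run over intervals of the remaining indices. For $d(t)\ge\delta/2$, (P2) and (P5) give
\begin{equation}\label{phase}
\frac{\sqrt\pi}2u_n(t)=\cos(2nt+\theta(t))+\frac{b(t)}n\sin(2nt+\theta(t))+O((n\delta)^{-2}),
\end{equation}
where $|b|\le C/\delta$ and $\theta$ is a fixed affine function on each half of $I$. Both expansions hold at $t=\pi/4$. Letting $n\to\infty$ through even and through odd values shows that the two values of $\theta(\pi/4)$ agree modulo $2\pi$. We may therefore take $\theta$ Lipschitz on $I$. The remainders $O((n\delta)^{-2})$ sum to $O(1/\delta)$.

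\textbf{Case 1:} $d(y)\ge\delta/2$. Up to such a remainder, $\frac\pi2(u_n(x)u_n(y)-e_n(x)e_n(y))$ is the sum over both signs of
\[
\cos(2ns+\eta)-\cos2ns+\frac{b(x)\pm b(y)}n\sin(2ns+\eta),
\]
where $s=x\pm y$ and $\eta=\theta(x)\pm\theta(y)$. We have $|\eta|\le C|\sin s|/\delta$: for the minus sign because $\theta$ is Lipschitz, and for the plus sign because $\sin s\ge\sin\delta$. The weights $(b(x)\pm b(y))/n$ are monotone and bounded. So by \eqref{geom}, replacing $\eta$ with $0$ changes the sum over $n$ by $O(1/\delta)$. What remains is $(b(x)\pm b(y))\sum n^{-1}\sin2ns=O(1/\delta)$.

\textbf{Case 2:} $d(y)<\delta/2$. The cosine terms sum to $O(1/\delta)$ by \eqref{geom}. By \eqref{phase} at $t=x$, (P1) and Abel's inequality, it is enough to prove that $\sum u_n(y)e^{2inx}=O(1/\delta)$. Suppose that $y<\delta/2$. Since
\[
(1-e^{-2ix})\sum u_n(y)e^{2inx}=\sum\Delta u_n(y)e^{2inx}+O(1)
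\]
and $|1-e^{-2ix}|\ge\delta$, we need only show that the sum on the right is bounded. The terms with $n\le1/y$ contribute $O(1)$ by (P4). For $n>1/y$, the remainders in (P3) contribute $O(1)$. The main terms give bounded multiples of $\sum\gamma_ne^{2in(x\pm y)}$, with $\gamma_n=y$ or $\gamma_n=1/n\le y$. By \eqref{geom}, these sums are at most $3y/\sin(\delta/2)\le C$ in modulus.

If instead $y>\pi/2-\delta/2$, then (P5) gives
\[
u_n(y)e^{2inx}=U_n(\pi/2-y)e^{-2in(\pi/2-x)}+O(n^{-2}),
\]
and the same argument applies to $U_n$.
\end{proof}

\end{document}
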